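\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cond}[theorem]{Condition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\pr}{\mathbb P}
\newcommand{\e}{{\rm e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title{Re-entrant phase transitions in the random field Ising model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We ask whether long-range order in the random field Ising model is monotone in the strength of the disorder, so that a critical disorder exists. For finite-range ferromagnets on $\Z^d$ with $d\ge3$, the answer is no. Arbitrarily close to any translation-invariant finite-range ferromagnetic interaction, in particular to the nearest-neighbor one, there is another such interaction for which the model with i.i.d.\ symmetric fields $\pm\eps$ alternates as many times as desired between uniqueness and long-range order as $\eps$ increases. This holds at all sufficiently low temperatures, zero included, and it survives a small smoothing of the field distribution.

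For i.i.d.\ Gaussian fields we obtain the same alternation with a periodic finite-range ferromagnetic interaction. In that model monotonicity in the temperature fails too: at a fixed disorder strength, heating creates long-range order.
\end{abstract}

\section{Introduction}

Monotonicity is what gives the phase diagram of a ferromagnet its simple shape. By the Griffiths inequalities, an Ising ferromagnet that is ordered at some temperature is ordered at every lower one. A single critical temperature therefore exists, whatever the details of the interaction.

The {\em random field Ising model} has a second parameter, the strength $\eps$ of a quenched i.i.d.\ symmetric magnetic field. Imry and Ma \cite{IM} predicted that weak disorder destroys long-range order in dimension $d=2$ but not in dimensions $d\ge3$. The first prediction was proved by Aizenman and Wehr \cite{AW}, and the second by Imbrie \cite{Imb} and by Bricmont and Kupiainen \cite{BK}. Ding and Zhuang \cite{DZ} found a short proof of long-range order, which Ding, Liu and Xia \cite{DLX} extended to all temperatures below the critical temperature of the pure model. When the disorder is strong, the Gibbs measure is unique \cite{Ber,FI,CJN}.

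Much less is known about what lies between weak and strong disorder. In the phase diagram used in the physics literature, see e.g.\ \cite{Nat}, the two regimes meet at one {\em critical disorder}. This presupposes that a stronger random field can never restore order, for which no proof is known. The main result in this direction is the inequality of Ding, Song and Sun \cite{DSS}: in every Ising ferromagnet, the influence of the boundary is largest when the external field vanishes. It is also shown in \cite{DSS} that, for a specially chosen field on a finite graph, this influence need not decrease when the field is scaled up. That example leaves open the question that matters for the phase diagram, in which the fields are i.i.d.\ and the volume is infinite.

Here we answer this question in the negative for finite-range ferromagnets. For bimodal fields, we show that translation-invariant interactions with any prescribed number of separate ordered windows are {\em dense} among all translation-invariant finite-range ferromagnetic interactions. For Gaussian fields we construct periodic interactions with the same behavior, and these can also be ordered by raising the temperature.

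In both constructions a mean-field interaction acts as an amplifier. In the first, certain finite clusters can be reversed at no cost when $\eps$ takes special values, and a weak interaction of long but finite range aligns them. Between these values all spins are frozen. In the second, each site is attached to a Curie-Weiss block. When the block is ordered it collects many small fields into one large field, and when it melts this source of noise is switched off.

\section{Model definitions and results}

\subsection{Random field Ising model}

Throughout, $d\ge3$ and $\|\cdot\|$ is the supremum norm. An {\em interaction} is a symmetric family $J=(J_{xy})_{x,y\in\Z^d}$ with $J_{xy}\ge0$, such that $J_{xy}=0$ when $x=y$ or when $\|x-y\|$ exceeds some finite range. Thus all our interactions are ferromagnetic and of finite range. We call $J$ {\em periodic} if it is invariant under a finite-index subgroup of the translations.

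\begin{definition}[Random field Ising model]
For a field $h\in\mathbb R^{\Z^d}$ and spins $\sigma\in\{-1,1\}^{\Z^d}$, the formal Hamiltonian is
\begin{equation}\label{eq-H}
H(\sigma;h)=-\sum_{\{x,y\}}J_{xy}\sigma_x\sigma_y-\sum_xh_x\sigma_x .
\end{equation}
For finite $\Lambda$, let $H_\Lambda$ be the sum of the terms that involve a site of $\Lambda$. The measure $\mu^\omega_{\Lambda,h}$ gives probability proportional to $\e^{-\beta H_\Lambda(\sigma;h)}$ to each $\sigma$ that equals $\omega$ outside $\Lambda$. For $\beta=\infty$ it is defined as the limit $\beta\to\infty$. In the random field Ising model $h=\eps\eta$, where $\eps>0$ and the $\eta_x$ are i.i.d.\ symmetric random variables with law $\pr$.
\end{definition}

The measures $\mu^\omega_{\Lambda,h}$ are stochastically increasing in $\omega$. For $\omega\equiv\pm1$ they converge as $\Lambda\uparrow\Z^d$ to limits $\mu^\pm_h$, and $\mu^+_h$ dominates $\mu^-_h$ \cite[Chapter 3]{FV}. These facts extend to $\beta=\infty$ by taking limits in finite volume.

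\begin{definition}[Order parameter]
For a periodic interaction, let
\begin{equation}
m(\beta,\eps)=\max_{x}\,\E\big[\mu^+_h(\sigma_x=1)-\mu^-_h(\sigma_x=1)\big].
\end{equation}
We speak of {\em long-range order} when $m(\beta,\eps)>0$ and of {\em uniqueness} when $m(\beta,\eps)=0$.
\end{definition}

If $m=0$ then $\mu^+_h=\mu^-_h$ almost surely, which for $\beta<\infty$ means that there is only one Gibbs measure. If $m>0$ then $\mu^+_h\ne\mu^-_h$ almost surely, by ergodicity.

\subsection{Assumptions on the fields}

We consider the two standard choices of disorder. The first is allowed some tolerance.

\begin{cond}[Bimodal fields with tolerance $\iota$]\label{cond-bim}
The $\eta_x$ are i.i.d.\ and symmetric, and $1-\iota\le|\eta_x|\le1+\iota$ almost surely.
\end{cond}

\begin{cond}[Gaussian fields]\label{cond-gauss}
The $\eta_x$ are i.i.d.\ standard normal.
\end{cond}

For every $\iota>0$, Condition \ref{cond-bim} covers $\eta_x=\pm1$ as well as laws with a smooth density.

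\subsection{Main results}

A {\em window} is a compact subinterval of $(0,\infty)$ of positive length. We write $U<O$ if the window $U$ lies strictly to the left of the window $O$.

\begin{theorem}[Re-entrance for translation-invariant interactions]\label{thm-bim}
Let $J^0$ be a translation-invariant interaction on $\Z^d$, $d\ge3$, and let $k\ge1$ and $\alpha>0$. There exist a translation-invariant interaction $J\ge J^0$ with $\sum_y(J_{0y}-J^0_{0y})\le\alpha$, constants $\iota>0$ and $\beta_0<\infty$, and windows
\[
U_k<O_k<U_{k-1}<\dots<U_1<O_1<U_0,
\]
such that, under Condition \ref{cond-bim} and for all $\beta\in[\beta_0,\infty]$,
\begin{equation}\label{eq-alternate}
m(\beta,\eps)=0\quad\text{for }\eps\in\bigcup_nU_n,\qquad\qquad m(\beta,\eps)>0\quad\text{for }\eps\in\bigcup_nO_n .
\end{equation}
\end{theorem}

\begin{corollary}[No critical disorder]
Let $\eta_x=\pm1$. The translation-invariant interactions for which $\{\eps\colon m(\beta,\eps)>0\}$ has at least $k$ connected components, for all sufficiently large $\beta\le\infty$, are dense in the $\ell^1$ norm among all translation-invariant interactions.
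\end{corollary}

\begin{remark}[Comparison to the nearest-neighbor model]
The interaction $J$ has all the lattice symmetries of $J^0$, and the windows lie within distance $\alpha$ of $\sum_yJ^0_{0y}$. So an arbitrarily small perturbation of the unit nearest-neighbor interaction on $\Z^3$ is ordered at values of $\eps$ close to $6$. Numerically, the unperturbed model loses its order near $\eps=2.2$ at zero temperature \cite{AS}.
\end{remark}

Our second result treats Gaussian fields, and also the dependence on the temperature.

\begin{theorem}[Re-entrance for Gaussian fields]\label{thm-gauss}
Let $d\ge3$ and $k\ge1$, and assume Condition \ref{cond-gauss}. There exist a periodic interaction on $\Z^d$, constants $\beta_1<\beta_0<\infty$ and windows $U_k<O_k<\dots<U_1<O_1$ such that
\begin{enumerate}[(i)]
\item \eqref{eq-alternate} holds for all $\beta\in[\beta_0,\infty]$;
\item $m(\beta_1,\eps)>0$ for all $\eps\in\bigcup_nU_n$.
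\end{enumerate}
\end{theorem}

\subsection{Discussion}

\paragraph{Correlation inequalities.}
The order parameter is a limit of expected boundary influences in finite volume. Hence these expectations are not monotone in $\eps$ either, and averaging over i.i.d.\ bimodal or Gaussian fields does not upgrade the inequality of \cite{DSS} to a monotonicity statement.

\paragraph{What remains open.}
We do not decide whether the exactly nearest-neighbor model has a single transition, nor whether re-entrance can occur when the fields are Gaussian and the interaction is fully translation invariant. Theorem \ref{thm-bim} shows that, for bimodal fields, a positive answer to the first question would be unstable under small ferromagnetic perturbations.

\paragraph{Degenerate ground states.}
That bimodal fields produce additional ground state degeneracy at special values of $\eps$ is well known. See \cite{DVP} for chains, and \cite{BD} for a numerical study of the degeneracy and the associated paramagnetic response in two and three dimensions. For the nearest-neighbor model some degeneracy persists between the special values. Our perturbation removes it there, and turns the degeneracy at the special values into long-range order.

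\paragraph{Other non-monotone transitions.}
Attaching finite graphs to the sites of a lattice is a classical way to produce re-entrance; see \cite{BHW} for the hard-core and Widom-Rowlinson models. Re-entrance in the temperature was recently proved for the $\pm J$ random bond model on a periodic planar graph \cite{Pei}. In contrast with that model, ours have no antiferromagnetic couplings.

\paragraph{Methods.}
To prove order we use the idea of Ding and Zhuang \cite{DZ} of reversing spins and fields simultaneously, together with the coarse-graining bound of Chalker \cite{Cha} and of Fisher, Fr\"ohlich and Spencer \cite{FFS}. We combine these with block contours of the kind used for Kac potentials \cite{CP,BZ}. The blocks in Theorem \ref{thm-gauss} are rank-1 inhomogeneous Curie-Weiss models, which we linearize by the Hubbard-Stratonovich identity as in \cite[Section 4.1]{DGG}. That the fluctuations of the random field select the sign of an ordered Curie-Weiss block goes back to \cite{APZ}.

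\paragraph{Organization of the proofs.}
Section \ref{sec-contours} contains the estimates on contours that are common to both theorems. Theorem \ref{thm-bim} is proved in Section \ref{sec-bim} and Theorem \ref{thm-gauss} in Section \ref{sec-gauss}.

\section{Contours and reversal of the fields}\label{sec-contours}

We define contours in Section \ref{sec-def-contours}. In Section \ref{sec-reversal} we bound the change in free energy when the fields inside a contour are reversed. The arguments follow \cite{FFS,DZ}. We give them in full because we need thick contours and non-Gaussian fields. In this section $c,C>0$ depend only on $d$.

\subsection{Contours}\label{sec-def-contours}

Join $i,j\in\Z^d$ by an {\em edge} if $\|i-j\|=1$. Connectedness of contours refers to these edges. For $A\subset\Z^d$, let $\partial A$ be the set of edges with exactly one endpoint in $A$.

\begin{definition}[Contour]
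A {\em contour} of size $n\ge1$ is a pair $(\Gamma,A)$ of finite subsets of $\Z^d$ such that $\Gamma\subset[-n,n]^d$ is connected, $|\Gamma|=n$, and every edge of $\partial A$ has both endpoints in $\Gamma$.
\end{definition}

A finite set is determined by its boundary, so there are at most $C^n$ contours of size $n$.

\begin{lemma}[Existence of a contour]\label{lem-contour}
Let $V$ be a box and $M\subset V$. Let $I$ be a finite set containing both endpoints of every edge of $\partial M$, and suppose that $0\in M\cup I$. Then there is a contour $(\Gamma,A)$ such that $\Gamma$ is a connected component of $I$, $A\subset V$, and $\partial A$ consists of the edges of $\partial M$ with endpoints in $\Gamma$.
\end{lemma}

\begin{proof}
We argue by parity, as in \cite{Tim}. For a component $\Gamma$ of $I$, let $E_\Gamma$ be the set of edges of $\partial M$ with endpoints in $\Gamma$. A triangle contains zero or two edges of $\partial M$, and in the second case they belong to the same $E_\Gamma$. Triangles generate all cycles modulo $2$, because unit cubes are cliques. So $E_\Gamma$ meets every cycle evenly, and $E_\Gamma=\partial A_\Gamma$ for some set $A_\Gamma$. No edge of $E_\Gamma$ has both endpoints in the connected set $\Z^d\setminus V$, so we can take $A_\Gamma\subset V$. Comparing boundaries, $M$ is the symmetric difference of the sets $A_\Gamma$.

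Hence there is a component with $0\in\Gamma$ or $0\in A_\Gamma$. In both cases $\Gamma$ meets every closed coordinate half-axis. Being connected, it lies in $[-|\Gamma|,|\Gamma|]^d$.
\end{proof}

\subsection{The cost of reversing the fields}\label{sec-reversal}

\begin{lemma}[Coarse-graining]\label{lem-chain}
There is $\lambda=\lambda(d)$ with the following property. Let $(X_A)$ be random variables indexed by the finite subsets of $\Z^d$, with $X_\varnothing=0$ and
\[
\pr(X_A-X_{A'}>u)\le\exp\Big(-\frac{u^2}{s^2|A\triangle A'|}\Big)\qquad\text{for all }u>0,\ A\ne A'.
\]
Then, with probability at least $0.99$, $X_A\le\lambda s|\Gamma|$ for all contours $(\Gamma,A)$.
\end{lemma}

\begin{proof}
For a box $Q$ with sides at most $l$, let $e(Q)$ be the number of nearest-neighbor edges of $\partial A$ inside $Q$. Join each site of $Q\cap A$ to each site of $Q\setminus A$ by changing one coordinate at a time. No edge is used more than $l|Q|$ times, so
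\begin{equation}\label{eq-iso}
\min\{|Q\cap A|,|Q\setminus A|\}\le2l\,e(Q).
\end{equation}

Let $(\Gamma,A)$ have size $n$, so that $\partial A$ has at most $dn$ nearest-neighbor edges. Let $A_j$ be the union of the dyadic cubes of side $2^j$ that have more than half of their sites in $A$. Then $A_0=A$, and \eqref{eq-iso} gives $|A_j\triangle A_{j+1}|\le6d\,2^jn$.

Call two such dyadic cubes with a common face a {\em wall} if exactly one of them lies in $A_j$. By \eqref{eq-iso}, a wall contains at least $2^{j(d-1)}/8$ nearest-neighbor edges of $\partial A$. An edge lies in at most $2d$ walls, so the number of walls is at most
\[
n_j=16d^2n\,2^{-j(d-1)}.
\]
The walls determine $A_j$. In particular $A_j=\varnothing$ when $n_j<1$.

Suppose that $n_j\ge1$ and put $q=\lfloor n_j\rfloor$. Each wall is specified by a site of $\Gamma$ inside it and one of $2d$ directions. If there are walls, list these sites as $z_1,\dots,z_q$, with repetitions if needed, in the order of a depth-first traversal of $\Gamma$. The vector $(z_1,z_2-z_1,\dots,z_q-z_{q-1})\in\Z^{dq}$ has $\ell^1$ norm at most $3dn$. So, as the contour varies with $n$ fixed, the number of possible sets $A_j$ is at most
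\[
1+(2d)^q2^{dq}\binom{3dn+dq}{dq}\le\exp\big(C(j+1)n_j\big).
\]
The same bound, with a larger $C$, holds for the number of pairs $(A_j,A_{j+1})$. For each such pair,
\[
\pr\Big(X_{A_j}-X_{A_{j+1}}>\lambda_1sn\,(j+1)2^{-j(d-2)/2}\Big)\le\exp\big(-c\lambda_1^2(j+1)^2n_j\big).
\]
Moreover, $(j+1)n_j\ge c\log(n+1)$ when $n_j\ge1$. For large $\lambda_1$, the probability that any of these events occurs is therefore at most $\sum_{n\ge1}\sum_{j\ge0}(n+1)^{-c\lambda_1^2(j+1)}\le0.01$. Otherwise, summing the increments over $j$ proves the claim with $\lambda=\lambda_1\sum_j(j+1)2^{-j(d-2)/2}$, which is finite for $d\ge3$.
\end{proof}

For an integer $R\ge1$ define the {\em blocks} $B_i=Ri+\{0,\dots,R-1\}^d$, and let $B_A=\bigcup_{i\in A}B_i$. Let $h^A$ be the field $h$ with its sign reversed on $B_A$.

\begin{proposition}[Reversing the fields]\label{prop-reverse}
Let $(h_x)$ be i.i.d.\ and symmetric, and let $\Phi$ be a function of finitely many of them. Suppose that $|\Phi(h)-\Phi(h')|\le\psi(|h_x-h'_x|)$ whenever $h$ and $h'$ differ only at $x$. Suppose also that $\E\cosh\big(t\psi(|h_x-h_y|)\big)\le\e^{v^2t^2}$ for $x\ne y$ and all real $t$. Then, with probability at least $0.99$,
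\[
\Phi(h^A)-\Phi(h)\le4\lambda vR^{d/2}|\Gamma|\qquad\text{for all contours }(\Gamma,A).
\]
\end{proposition}

\begin{proof}
Put $X_A=\Phi(h^A)-\Phi(h)$. By symmetry, $X_A-X_{A'}$ has the law of $X_{A\triangle A'}$, and $X_A$ has mean zero given the fields outside $B_A$. Reveal the fields in $B_A$ one at a time. Resampling one field changes $X_A$ by a symmetric amount of modulus at most $2\psi$. By Jensen's inequality, each martingale increment thus has conditional moment generating function at most $\E\cosh(2t\psi)\le\e^{4v^2t^2}$ (this is the symmetrization of \cite{Kon}). Hence
\[
\pr(X_A>u)\le\exp\big(-u^2/(16v^2R^d|A|)\big),
\]
and Lemma \ref{lem-chain} applies with $s=4vR^{d/2}$.
\end{proof}

\section{Translation-invariant interactions: proof of Theorem \ref{thm-bim}}\label{sec-bim}

We take $J=J^1+K$. The interaction $J^1$ is a small perturbation of $J^0$ whose ground states can be found exactly, which we do in Section \ref{sec-ground}. The interaction $K$ is a much weaker tail of long range, fixed in Section \ref{sec-tail}. Uniqueness is proved in Section \ref{sec-unique}. The main estimate is the Peierls bound of Section \ref{sec-peierls}, from which we conclude in Section \ref{sec-conclude}.

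\subsection{Ground states}\label{sec-ground}

Choose an integer $r\ge1$ with $J^0_{xy}=0$ for $\|x-y\|\ge r$. Choose $\delta>0$ such that $(2r+1)^d\delta\le\alpha/2$ and every positive value of $J^0$ is at least $2\delta$. Put
\begin{equation}
J^1_{xy}=\max\{J^0_{xy},\delta\}\,\one_{\{0<\|x-y\|\le r\}},\qquad\bar J=\sum_yJ^1_{0y}.
\end{equation}
A {\em bond} is a pair with $0<\|x-y\|\le r$. It is {\em light} if $J^1_{xy}=\delta$; otherwise $J^1_{xy}\ge2\delta$. Our windows will be centered at the points
\begin{equation}
\eps(t)=\bar J-2\delta+\frac{2\delta}t,\qquad t\in\Big\{\frac12,1,\frac32,\dots,k+\frac12\Big\}.
\end{equation}

Let $\xi_x\in\{-1,1\}$ be the sign of $h_x$. A {\em cluster} is a connected component of the graph on $\Z^d$ formed by the bonds with $\xi_x=\xi_y$. A {\em light tree} is a finite cluster whose bonds are all light and form a tree. A cluster with one site is a light tree. Whether $x$ lies in a light tree with at most $k$ sites, and which tree this is, depends only on the signs within distance $\ell=kr$ of $x$.

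\begin{lemma}[Light trees]\label{lem-trees}
No bond joins two distinct light trees. If the $\xi_x$ are i.i.d.\ uniform signs, then for each $n\ge1$ the origin lies in a light tree of size $n$ with positive probability.
\end{lemma}

\begin{proof}
Suppose that a bond $\{x,y\}$ joins distinct light trees, so that $\xi_x\ne\xi_y$. Take a translate $Q$ of $\{0,\dots,r\}^d$ containing $x$ and $y$. Any two sites of $Q$ form a bond, so every site of $Q$ is in the cluster of $x$ or in that of $y$. A tree has no triangles, so $|Q|\le4$. This contradicts $|Q|\ge8$.

For the second claim, prescribe $\xi=1$ on $\{0,re_1,\dots,(n-1)re_1\}$ and $\xi=-1$ on all other sites within distance $r$ of this set.
\end{proof}

Fix $t$ and define
\begin{equation}
\tau_x=\begin{cases}-\xi_x&\text{if $x$ lies in a light tree of size less than $t$},\\0&\text{if $x$ lies in a light tree of size exactly $t$},\\\xi_x&\text{otherwise.}\end{cases}
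\end{equation}
The sites of $F=\{x\colon\tau_x=0\}$ are called {\em free}, and we put $\tau^\pm=\tau\pm\one_F$. There are no free sites unless $t$ is an integer. Replacing $\xi$ by $-\xi$ preserves $F$ and changes the sign of $\tau$.

A {\em defect} of $\sigma$ is a site $x\notin F$ with $\sigma_x\ne\tau_x$, or a site $x\in F$ such that $\sigma$ is not constant on the tree of $x$. Let $H^1$ be the Hamiltonian \eqref{eq-H} with interaction $J^1$ and field $\eps(t)\xi$.

\begin{lemma}[Energy gap]\label{lem-gap}
Let $\gamma=2\delta/(k+1)^2$. If $\sigma$ differs from $\tau^+$ at finitely many sites, then
\[
H^1(\sigma)-H^1(\tau^+)\ge\gamma\cdot\#\{\text{defects of }\sigma\}.
\]
The same holds for $\tau^-$.
\end{lemma}

\begin{proof}
Put $\theta=2\delta/t$, and write $J^1(\cdot)$ for the total coupling of a set of bonds. Reversing the configuration $\xi$ on a finite set $S$ changes $\frac12H^1$ by $\eps(t)|S|+\sum_{x\in S,y\notin S}J^1_{xy}\xi_x\xi_y$. Since $\eps(t)=\bar J-(2\delta-\theta)$, this equals
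\begin{equation}\label{eq-decomp}
\sum_{\text{clusters }T}E_T(S\cap T)+2J^1(\text{bonds inside $S$ that join distinct clusters}),
\end{equation}
where
\[
E_T(S)=-(2\delta-\theta)|S|+2J^1(\text{bonds of $T$ that meet }S).
\]
By locality, $\frac12(H^1(\sigma)-H^1(\tau^\pm))$ is the termwise difference of \eqref{eq-decomp} for $S=\{\sigma\ne\xi\}$ and for $S=\{\tau^\pm\ne\xi\}$. The last term of \eqref{eq-decomp} is nonnegative, and it vanishes for $\tau^\pm$ by Lemma \ref{lem-trees}. So we can treat each cluster separately.

If $S$ is a finite proper subset of $T$, assign to each site of $S$ the first bond of a shortest path to $T\setminus S$. These bonds are distinct, so $E_T(S)\ge\theta|S|$. The same bound holds if $S=T$ is finite and not a light tree, because the bonds of $T$ then have total coupling at least $\delta|T|$. For a light tree of size $s$,
\[
E_T(T)=-(2\delta-\theta)s+2\delta(s-1)=\theta(s-t).
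\]

It follows that each cluster contributes at least $\theta/(2t+1)$ per defect. Indeed, a light tree of size $s\le t$ that has defects contributes at least $\theta/2\ge\theta s/(2t+1)$. A completely reversed light tree of size $s\ge t+\frac12$ contributes $\theta(s-t)\ge\theta s/(2t+1)$. In the remaining cases the contribution is at least $\theta$ per defect. Finally, $2\theta/(2t+1)\ge\gamma$.
\end{proof}

\subsection{The long-range tail}\label{sec-tail}

Let $\rho>0$ be $2^{-d-1}$ times the smallest value of $\pr(0\in F)$ over $t\in\{1,\dots,k\}$. Fix
\begin{equation}\label{eq-param}
b=\frac{\rho}{72\cdot27^d},\qquad\kappa=\min\Big\{\frac{\gamma b}2,\ 3^{-d}\min\Big\{\frac\alpha2,\frac\gamma8,1\Big\}\Big\},\qquad\zeta=\kappa b^2 .
\end{equation}
For an even integer $R\ge\ell$, to be chosen large, let
\begin{equation}
K_{xy}=\kappa R^{-d}\,\one_{\{0<\|x-y\|\le R\}},\qquad J=J^1+K.
\end{equation}
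Then $\sum_yK_{xy}\le3^d\kappa$, so $\sum_y(J_{0y}-J^0_{0y})\le\alpha$. In the rest of Section \ref{sec-bim} we assume that
\begin{equation}\label{eq-near}
\big||h_x|-\eps(t)\big|\le\zeta\qquad\text{for all }x.
\end{equation}
We split $H=H^1+W+G$, where
\[
W=-\sum_{\{x,y\}}K_{xy}\sigma_x\sigma_y,\qquad G=-\sum_x\big(h_x-\eps(t)\xi_x\big)\sigma_x .
\]
From now on $c,C>0$ may depend on $d,J^0,k,\alpha$ and the constants fixed above, but not on $R$, $\beta$, the volume or the law of the fields.

\subsection{Uniqueness for half-integer $t$}\label{sec-unique}

\begin{proposition}[Uniqueness]\label{prop-unique}
Let $t$ be a half-integer. For each $R$ there is $\beta_0$ such that $\mu^+_h=\mu^-_h$ for all $\beta\in[\beta_0,\infty]$ and all $h$ satisfying \eqref{eq-near}.
\end{proposition}

\begin{proof}
Here $F=\varnothing$. Suppose that $\sigma_x\ne\tau_x$, and let $D_j$ be the set of defects within distance $jr$ of $x$. By Lemma \ref{lem-gap}, resetting $\sigma$ to $\tau$ on $D_j$ lowers $H^1$ by at least
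\[
\gamma|D_j|-4\bar J\,|D_{j+1}\setminus D_j|,
\]
where the second term accounts for the bonds between $D_j$ and the other defects. It changes $W+G$ by at most $2(3^d\kappa+\zeta)|D_j|\le\gamma|D_j|/2$.

Since $1\le|D_j|\le(2jr+1)^d$, the sequence $|D_j|$ cannot grow exponentially. So there is a constant $j_0$ such that $|D_{j+1}|\le(1+\gamma/(16\bar J))|D_j|$ for some $j\le j_0$. For that $j$, the resetting lowers $H$ by at least $\gamma/4$. Hence, if $Q$ is the cube of radius $j_0r$ around $x$, then for every boundary condition $\omega$,
\[
\mu^\omega_{Q,h}(\sigma_x\ne\tau_x)\le p:=2^{|Q|}\e^{-\beta\gamma/4}.
\]
For $\beta=\infty$ this shows that both $\mu^\pm_h$ are concentrated on $\tau$.

For $\beta<\infty$, couple $\mu^+_h$ and $\mu^-_h$ monotonically, and let $a$ be the supremum over $x$ of the probability of disagreement at $x$. The function $\omega\mapsto\mu^\omega_{Q,h}(\sigma_x=1)$ has oscillation at most $p$. It depends only on the finite set $Q'$ of sites that interact with $Q$. The DLR equations give $a\le p|Q'|a$, so $a=0$ for large $\beta$.
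\end{proof}

\subsection{The Peierls bound for integer $t$}\label{sec-peierls}

Now let $t\in\{1,\dots,k\}$, and let $h$ be i.i.d.\ and symmetric and satisfy \eqref{eq-near}. We use blocks of side $R$ and identify the block $B_i$ with its index $i$. Blocks $i$ and $j$ interact only if $\|i-j\|\le1$. Let $\Gamma^+$ be the set of indices within distance $1$ of $\Gamma$.

Call block $i$ {\em good} if each of its $2^d$ subcubes of side $R/2$ contains at least $\rho R^d$ free sites, and
\begin{equation}\label{eq-good}
\Big|\sum_{x\in B_i}K_{xy}\tau_x\Big|\le\kappa b^2\qquad\text{for all }y\in\Z^d.
\end{equation}
Otherwise call it {\em bad}. This depends only on the fields.

\begin{lemma}[Bad blocks are sparse]\label{lem-bad}
For large $R$, with probability at least $0.99$, every contour $(\Gamma,A)$ is such that $\Gamma^+$ contains at most $b^2|\Gamma|$ bad blocks. On this event block $0$ is good.
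\end{lemma}

\begin{proof}
The expected number of free sites in a subcube is at least $2\rho R^d$, and $\E\tau_x=0$. The sum in \eqref{eq-good} vanishes for all but $(3R)^d$ sites $y$. Each quantity in the definition of a good block depends on at most $(3R)^d$ signs, and one sign affects at most $(2\ell+1)^d$ of its terms. By the bounded differences inequality, a block is bad with probability $p_R\le CR^d\e^{-cR^d}$.

Blocks whose indices are congruent modulo $3$ are good or bad independently. So a given $\Gamma$ of size $n$ violates the claim with probability at most $2^{3^dn}p_R^{\,b^2n/3^d}$. Sum this over at most $C^n$ sets and over $n$. The last statement is the case $\Gamma=\{0\}$.
\end{proof}

Let $V$ be a box containing $0$, and let $\Lambda=B_V$. Call $\sigma$ {\em admissible for $h$} if it equals $\tau^+$ outside $\Lambda$, where $\tau^+$ is computed from $h$. We label the blocks of an admissible $\sigma$ as follows.
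\begin{itemize}
\item A block is {\em plus} if it has at most $b^2R^d$ defects and at most $bR^d$ free sites with spin $-1$.
\item A block is {\em minus} if it is not plus, and has at most $b^2R^d$ defects and at most $bR^d$ free sites with spin $+1$.
\item All other blocks are {\em unlabelled}.
\end{itemize}
A block outside $V$ has defects only within distance $\ell$ of $\Lambda$, so it is plus when $R$ is large.

Let $M$ be the set of minus blocks. Let $I$ be the set of $i$ such that the blocks within distance $1$ of $i$ are neither all plus nor all minus. If block $0$ is not plus, Lemma \ref{lem-contour} applies. We call a contour that it provides a {\em contour of $\sigma$}.

\begin{proposition}[Peierls bound]\label{prop-peierls}
Let $R$ be large and $c_0=\kappa b\rho/(4\cdot3^d)$. Let $(\Gamma,A)$ be a contour of $\sigma$ such that $\Gamma^+$ contains at most $b^2|\Gamma|$ bad blocks. Then there is a configuration $\sigma'$, admissible for $h^A$, with
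\[
H_\Lambda(\sigma;h)-H_\Lambda(\sigma';h^A)\ge c_0R^d|\Gamma|.
\]
Given $h,\Gamma,A$, the configuration $\sigma'$ determines $\sigma$ outside $B_\Gamma$.
\end{proposition}

\begin{proof}
We modify $\sigma$ in three stages. First overwrite it by $\tau^-$ on the blocks of $\Gamma\cap M$ and by $\tau^+$ on the blocks of $\Gamma\setminus M$. Then reverse the spins and the fields on $B_A$, and call the resulting spin configuration $\hat\sigma$. So far nothing has changed outside $\Lambda$. Finally, replace the spins outside $\Lambda$ by the configuration $\tau^+$ computed from $h^A$, which gives $\sigma'$. The last claim of the proposition is clear.

Let $D$ be the number of defects of $\sigma$ in $B_\Gamma$. Call a pair of free sites {\em discordant} in a configuration if $K_{xy}>0$ and their spins differ. Let $Y$ be the number of discordant pairs of $\sigma$ with both sites in $B_\Gamma$.

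\medskip\noindent{\bf Step 1: the short-range energy.}
The change in $H^1$ caused by overwriting one block by $\tau^\pm$ depends on the spins outside that block only through $CR^{d-1}$ bonds. Up to an error of this order, we may therefore assume that those spins equal $\tau^\pm$ and apply Lemma \ref{lem-gap}. Defects at distance more than $\ell$ from the complement of the block are unaffected by this assumption. So the first stage lowers $H^1$ by at least $\gamma D-CR^{d-1}|\Gamma|$. It changes $G$ by at most $2\zeta R^d|\Gamma|$.

The second stage preserves $G$, and it changes $H^1$ only through the bonds leaving $B_A$. The third stage changes only spins outside $B_A$ that are within distance $\ell$ of $B_A$. Since all edges of $\partial A$ lie in $\Gamma$, there are at most $CR^{d-1}|\Gamma|$ such bonds and spins. Hence
\begin{equation}\label{eq-step1}
H_\Lambda(\sigma;h)-H_\Lambda(\sigma';h^A)\ge\gamma D+W(\sigma)-W(\hat\sigma)-\big(2\kappa b^2R^d+CR^{d-1}\big)|\Gamma| .
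\end{equation}

\medskip\noindent{\bf Step 2: removing the non-free sites from $W$.}
For a function $f$ on $\Z^d$, let $W_\Gamma(f)=-\sum K_{xy}f_xf_y$, summed over the pairs that meet $B_\Gamma$. Any other interacting pair is not overwritten and does not cross the boundary of $B_A$. So $W(\sigma)-W(\hat\sigma)=W_\Gamma(\sigma)-W_\Gamma(\hat\sigma)$.

Let $\omega\in\{\sigma,\hat\sigma\}$, and put $g=\omega\one_{F^c}$ and $f=\omega\one_F+g/2$. Then $|f|\le1$ and
\[
W_\Gamma(\omega)-W_\Gamma(\omega\one_F)=-\sum_{(i,j)}\ \sum_{y\in B_j}f_y\sum_{x\in B_i}K_{xy}g_x,
\]
where $(i,j)$ runs over the ordered pairs with $\|i-j\|\le1$ and at least one entry in $\Gamma$.

On each block $g=\pm\tau+e$, where the sign is constant on the block, $|e|\le2$, and $e$ is supported on defects of $\sigma$. For $\omega=\hat\sigma$ we have $e=0$ on $B_\Gamma$. The blocks of $\Gamma^+\setminus\Gamma$ are not in $I$, so they are labelled and have at most $b^2R^d$ defects each.

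For a given pair $(i,j)$, the term $\pm\tau$ contributes at most $\kappa b^2R^d$ if $i$ is good, by \eqref{eq-good}, and at most $\kappa R^d$ if $i$ is bad. The term $e$ contributes at most $2\kappa$ for each site of its support in $B_i$. Each $i\in\Gamma^+$ occurs in at most $3^d$ pairs, and $|\Gamma^+|\le3^d|\Gamma|$. Adding the errors for the two choices of $\omega$ gives
\begin{equation}\label{eq-step2}
W(\sigma)-W(\hat\sigma)\ge W_\Gamma(\sigma\one_F)-W_\Gamma(\hat\sigma\one_F)-2\cdot3^d\kappa D-8\cdot9^d\kappa b^2R^d|\Gamma| .
\end{equation}

\medskip\noindent{\bf Step 3: the free sites.}
Up to an additive constant, $W_\Gamma(\omega\one_F)$ is $2\kappa R^{-d}$ times the number of discordant pairs of $\omega$ that meet $B_\Gamma$. The sets $A$ and $M$ have the same boundary edges inside the connected set $\Gamma$, so $\one_A+\one_M$ has constant parity on $\Gamma$. Therefore $\hat\sigma$ is constant on $F\cap B_\Gamma$, and it has no discordant pairs inside $B_\Gamma$.

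Next consider adjacent blocks $i\in\Gamma$ and $j\notin\Gamma$. Since $j\notin I$, they have the same label, say plus, and they are both in $A$ or both outside $A$. An interacting pair of free sites $x\in B_i$, $y\in B_j$ is discordant in $\hat\sigma$ exactly when $\sigma_y=-1$. It is then discordant in $\sigma$ too, unless also $\sigma_x=-1$. By the definition of the labels, there are at most $b^2R^{2d}$ such exceptions. The case of minus labels is symmetric. Hence
\begin{equation}\label{eq-step3}
W_\Gamma(\sigma\one_F)-W_\Gamma(\hat\sigma\one_F)\ge2\kappa R^{-d}Y-2\cdot3^d\kappa b^2R^d|\Gamma| .
\end{equation}

\medskip\noindent{\bf Step 4: the gain.}
At least $(1-3^db^2)|\Gamma|\ge|\Gamma|/2$ indices $i\in\Gamma$ have only good blocks within distance $1$. Fix such an $i$. Since $i\in I$, there is a block $j$ within distance $1$ of $i$ that is unlabelled or has the label opposite to that of $i$. In both cases $j\in\Gamma$.

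If $j$ is unlabelled, then it has more than $b^2R^d$ defects, or more than $bR^d$ free sites of each spin. In the latter case it contains at least $b\rho R^{2d}/2$ discordant pairs, because all pairs in a block interact.

If $i$ and $j$ have opposite labels, choose adjacent subcubes of side $R/2$ in $B_i$ and $B_j$. All pairs between them interact, so they give at least $(\rho-b)^2R^{2d}\ge b\rho R^{2d}/2$ discordant pairs.

Each defect and each pair is counted for at most $3^d$ indices $i$. As $\kappa\le\gamma b/2$, we obtain
\begin{equation}\label{eq-step4}
\frac\gamma2D+2\kappa R^{-d}Y\ge\frac{R^d|\Gamma|}{2\cdot3^d}\min\Big\{\frac{\gamma b^2}2,\kappa b\rho\Big\}=2c_0R^d|\Gamma| .
\end{equation}

Now combine \eqref{eq-step1}--\eqref{eq-step4}, using $2\cdot3^d\kappa\le\gamma/2$. The energy difference is at least
\[
\big(2c_0-9^{d+1}\kappa b^2-C/R\big)R^d|\Gamma| .
\]
By \eqref{eq-param}, $9^{d+1}\kappa b^2=c_0/2$, so the claim follows for large $R$.
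\end{proof}

\subsection{Proof of Theorem \ref{thm-bim}}\label{sec-conclude}

\begin{proposition}[Long-range order]\label{prop-order}
Let $t\in\{1,\dots,k\}$ and let $R$ be large. There is $\beta_0$ such that $\pr(\mu^+_h\ne\mu^-_h)>0$ for all $\beta\in[\beta_0,\infty]$ and all i.i.d.\ symmetric fields satisfying \eqref{eq-near}.
\end{proposition}

\begin{proof}
Let $\beta<\infty$ and $\Phi(h)=\beta^{-1}\log\sum_\sigma\e^{-\beta H_\Lambda(\sigma;h)}$, where the sum is over the configurations admissible for $h$. Changing one field changes one term of $H_\Lambda$ and at most $(2\ell+1)^d$ boundary spins, so it changes $\Phi$ by at most $C$. We apply Proposition \ref{prop-reverse} with $\psi\equiv C$ and $v=C$. For large $R$, with probability at least $0.98$, the event of Lemma \ref{lem-bad} occurs and
\[
\Phi(h^A)-\Phi(h)\le c_0R^d|\Gamma|/2\qquad\text{for all contours }(\Gamma,A).
\]

For a given contour, the map $\sigma\mapsto\sigma'$ of Proposition \ref{prop-peierls} is at most $2^{R^d|\Gamma|}$-to-one. So, on the above event,
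\[
\mu^{\tau^+}_{\Lambda,h}(\text{block $0$ is not plus})\le\sum_{(\Gamma,A)}2^{R^d|\Gamma|}\e^{-\beta c_0R^d|\Gamma|}\e^{\beta(\Phi(h^A)-\Phi(h))}\le\sum_{n\ge1}C^n\big(2\e^{-\beta c_0/2}\big)^{R^dn}.
\]
This is at most $0.01$ for $\beta\ge\beta_0$, uniformly in $\Lambda$.

Let $\mathcal G^\pm$ be the event that at most $bR^d$ free sites of $B_0$ have spin $\mp1$. Since $\mathcal G^+$ is increasing in $\sigma$, we get $\E\mu^+_{\Lambda,h}(\mathcal G^+)\ge0.97$. This bound extends to $\beta=\infty$, and then to the limit $\Lambda\uparrow\Z^d$. By symmetry, also $\E\mu^-_h(\mathcal G^-)\ge0.97$.

If $\mu^+_h=\mu^-_h$ almost surely, it follows that $\E\mu^+_h(\mathcal G^+\cap\mathcal G^-)\ge0.94$. But $\mathcal G^+\cap\mathcal G^-$ is empty when block $0$ is good, which has probability at least $0.99$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-bim}]
Fix $R$ so large that Proposition \ref{prop-order} holds for $t=1,\dots,k$. Then fix $\beta_0$ large enough for Propositions \ref{prop-unique} and \ref{prop-order} and all values of $t$. Let $O_n$ and $U_n$ be the closed intervals of length $\zeta$ centered at $\eps(n)$ and at $\eps(n+\frac12)$, respectively. Consecutive centers differ by at least $\gamma/2>\zeta$, so these windows are disjoint and ordered as stated.

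Put $\iota=\zeta/(2(\bar J+2\delta+1))$. Under Condition \ref{cond-bim}, the field $h=\eps\eta$ satisfies \eqref{eq-near} whenever $|\eps-\eps(t)|\le\zeta/2$. The two propositions now give \eqref{eq-alternate}.
\end{proof}

\section{Gaussian fields: proof of Theorem \ref{thm-gauss}}\label{sec-gauss}

We attach Curie-Weiss blocks to the sites of the nearest-neighbor model and sum over their spins. The result is a nearest-neighbor model with modified i.i.d.\ fields, for which Section \ref{sec-reduce} gives criteria for order and for uniqueness. The field produced by one block is analyzed in Section \ref{sec-block}, and the parameters are chosen in Section \ref{sec-choose}.

\subsection{Reduction to the nearest-neighbor model}\label{sec-reduce}

Call the sites of $\Z^d$ {\em hubs}, and give nearest-neighbor hubs the coupling $1$. Put $L=2d+4$. A {\em decoration} with parameters $(a,N)$ consists of $N$ new sites, coupled to each other with strength $a/N$ and to one hub with strength $L/N$. Together with its hub it has the rank-1 couplings $w_xw_y$, where $w=\sqrt{a/N}$ at the new sites and $w=L/\sqrt{aN}$ at the hub.

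Attach $k$ decorations, with parameters $(a_j,N_j)_{j\le k}$, to every hub. Number the $\bar N=1+\sum_jN_j$ sites belonging to the hub $x$ by $0\le i<\bar N$. The map $(x,i)\mapsto(\bar Nx_1+i,x_2,\dots,x_d)$ turns this system into a periodic finite-range interaction on $\Z^d$. All sites carry i.i.d.\ Gaussian fields of the same strength $\eps$.

For one decoration, write $S=\sum_{i\le N}\sigma_i$ and define, for $\beta<\infty$ and $s=\pm1$,
\begin{equation}
Z(s)=\sum_{\sigma\in\{-1,1\}^N}\exp\Big\{\beta\Big(\frac a{2N}S^2+\frac{Ls}NS+\eps\sum_{i\le N}\eta_i\sigma_i\Big)\Big\},\qquad u=\frac1{2\beta}\log\frac{Z(1)}{Z(-1)} .
\end{equation}
Consider a volume that consists of some hubs with all their decorations. The marginal on the hubs is the nearest-neighbor model with fields
\begin{equation}\label{eq-eff}
\tilde h_x=\eps\eta_x+\sum_{j\le k}u_{x,j},
\end{equation}
where $u_{x,j}$ is the value of $u$ for the $j$th decoration of $x$. The summands are independent, and they are symmetric because $u$ is an odd function of $\eta$.

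\begin{lemma}[Criteria for the nearest-neighbor model]\label{lem-nn}
There are $s_0,p_0>0$ and $\beta_1\ge1$, depending only on $d$, such that the following holds for the nearest-neighbor model with i.i.d.\ symmetric fields $\tilde h$, for all $\beta\in[\beta_1,\infty)$ and all $\Lambda=[-n,n]^d$.
\begin{enumerate}[(i)]
\item If $\E\,\e^{t\tilde h_0}\le\e^{s_0^2t^2/2}$ for all real $t$, then $\E[\mu^+_{\Lambda,\tilde h}(\sigma_0=1)-\mu^-_{\Lambda,\tilde h}(\sigma_0=1)]\ge0.9$.
\item If $\pr(|\tilde h_0|<2d+1)\le p_0$, then this expectation is at most $2^{-n}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) This is the argument of \cite{DZ}. If $\sigma_0=-1$, apply Lemma \ref{lem-contour} with $M=\{\sigma=-1\}$ and with $I$ the set of endpoints of $\partial M$. Every site of $\Gamma$ has a nearest-neighbor edge of $\partial A$ within distance $1$. So reversing spins and fields on $A$ lowers the energy by at least $2\cdot3^{-d}|\Gamma|$.

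Apply Proposition \ref{prop-reverse} to $\beta^{-1}$ times the logarithm of the partition function, with $R=1$, $\psi(z)=z$ and $v=s_0:=3^{-d}/(4\lambda)$. With probability at least $0.99$,
\[
\mu^+_{\Lambda,\tilde h}(\sigma_0=-1)\le\sum_{l\ge1}C^l\e^{-\beta3^{-d}l},
\]
which is at most $0.01$ if $\beta_1$ is large. The claim follows by symmetry.

(ii) We use disagreement percolation \cite{vdBM}. Declare each site $x$ open, independently, with probability equal to the largest total variation distance between two conditional laws of $\sigma_x$ given its neighbors. Then the difference in question is at most the probability of an open nearest-neighbor path from $0$ to the boundary of $\Lambda$. When $|\tilde h_x|\ge2d+1$, the site $x$ is open with probability at most $\e^{-2\beta}$. After averaging over $\tilde h$, the sites are open independently with probability at most $p_0+\e^{-2\beta}$. We choose $p_0$ and $\beta_1$ to make this at most $1/(4d)$, and count paths.
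\end{proof}

\subsection{The field produced by a Curie-Weiss block}\label{sec-block}

Since $|S|\le N$, we have $|u|\le L$. Also, $u$ vanishes when all fields vanish, and it is $1$-Lipschitz in each field $\eps\eta_i$. Hence
\begin{equation}\label{eq-u-trivial}
|u|\le L,\qquad\E u^2\le\eps^2N^2 .
\end{equation}
The next two lemmas show that $u$ is small when the block is melted, by disorder or by temperature, and nearly maximal when the block is frozen.

\begin{lemma}[Melted block]\label{lem-melted}
Fix $a>0$. As $N\to\infty$, $\E u^2\to0$ uniformly over all $\beta\in[1,\infty)$ and $\eps\in(0,1]$ with $\max\{\eps,1/\beta\}\ge2a$.
\end{lemma}

\begin{proof}
By the Hubbard-Stratonovich identity, $\e^{\beta aS^2/(2N)}$ is proportional to $\int\e^{-\beta Ny^2/(2a)+\beta yS}\,dy$. Sum over $\sigma$ and substitute $z=y+Ls/N$. Up to a factor that is the same for $s=\pm1$, this gives $Z(s)=\int\e^{-\beta N\Psi_s(z)}\,dz$, where
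\[
\Psi_s(z)=\frac{z^2}{2a}-f_N(z)+f_N(0)-\frac{Lsz}{aN},\qquad f_N(z)=\frac1{\beta N}\sum_{i\le N}\log\cosh\big(\beta(z+\eps\eta_i)\big).
\]
For $s\in[-1,1]$, let $\nu_s$ be the probability measure with density proportional to $\e^{-\beta N\Psi_s}$. Differentiating in $s$ yields
\begin{equation}\label{eq-u-int}
u=\frac L{2a}\int_{-1}^1\int z\,\nu_s(dz)\,ds .
\end{equation}

The function $f=\E f_N$ is even, and
\[
f''(z)=\E\Big[\frac\beta{\cosh^2(\beta(z+\eps\eta_1))}\Big]\le\min\Big\{\beta,\frac2{\sqrt{2\pi}\,\eps}\Big\}\le\frac1{2a}.
\]
So $f(z)-f(0)\le z^2/(4a)$. Fix $z_0\in(0,4a)$. The function $f_N$ is $1$-Lipschitz and its values have variance at most $1/N$. Hence, with probability tending to one uniformly in $\beta$ and $\eps$,
\[
\sup_{|z|\le4a}|f_N(z)-f(z)|\le z_0^2/(32a).
\]

On this event, and for $N\ge16L/z_0$, we have $\Psi_s(z)\ge z^2/(8a)$ for all $|z|\ge z_0$. For $|z|>4a$ this uses only the Lipschitz bound. That bound also gives $z_1=z_1(z_0,a,L)>0$ with $\Psi_s\le z_0^2/(8a)$ on $[-z_1,z_1]$. Therefore
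\[
\int_{|z|\ge z_0}|z|\,\nu_s(dz)\le\frac{\e^{\beta Nz_0^2/(8a)}}{2z_1}\int_{|z|\ge z_0}|z|\,\e^{-\beta Nz^2/(8a)}\,dz=\frac{4a}{z_1\beta N}.
\]
By \eqref{eq-u-int}, $|u|\le Lz_0/a+4L/(z_1N)$ on this event. Since $z_0$ is arbitrary and $|u|\le L$ always, the lemma follows.
\end{proof}

\begin{lemma}[Frozen block]\label{lem-frozen}
Fix $a>0$. As $N\to\infty$, $\pr(|u|\ge L-1)\to1$ uniformly over $\eps\in[N^{-1/3},2N^{-1/3}]$ and finite $\beta\ge\max\{1,(2/a)\log N\}$.
\end{lemma}

\begin{proof}
Put $\bar h=\eps\sum_i\eta_i$. With probability tending to one, uniformly in $\eps$, we have $|\bar h|\ge L$ and $\max_i\eps|\eta_i|+L/N\le a/4$. On this event, reversing $l\le N/2$ spins of a constant configuration costs energy at least $2al(N-l)/N-al/2\ge al/2$.

So $Z(s)$ exceeds the contribution of the two constant configurations by a factor between $1$ and $(1+\e^{-\beta a/2})^N\le\e$. It follows that
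\[
|u|\ge\frac1{2\beta}\Big(\log\frac{\cosh(\beta(|\bar h|+L))}{\cosh(\beta(|\bar h|-L))}-1\Big)\ge L-\frac{1+\log2}{2\beta}\ge L-1 .\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm-gauss}}\label{sec-choose}

Let $s_0,p_0,\beta_1$ be as in Lemma \ref{lem-nn}, and put $s_1=\min\{1,s_0/\sqrt{k+1}\}$. Choose $\eps_0\in(0,s_1]$ with $\pr(\eps_0|\eta_0|>1)\le p_0/3$. Call a decoration {\em loud} if $\pr(|u|<L-1)\le p_0/3$, and {\em quiet} if
\[
\E u^2\le q:=\min\Big\{\frac{s_1^2}{\cosh(2L^2/s_1^2)},\frac{p_0}{3k^3}\Big\}.
\]
A quiet decoration satisfies $\pr(|u|>1/k)\le p_0/(3k)$. It also satisfies $\E\,\e^{tu}\le\e^{s_1^2t^2/2}$. To see this, use $\E\cosh(tu)\le1+\frac12t^2q\cosh(tL)$ for $|t|\le2L/s_1^2$, and $\e^{tu}\le\e^{|t|L}$ for larger $|t|$. By \eqref{eq-eff}, for $\eps\le\eps_0$ we obtain two rules.
\begin{itemize}
\item If all decorations are quiet, the hypothesis of Lemma \ref{lem-nn}(i) holds.
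\item If one decoration is loud and the others are quiet, then $|\tilde h_0|\ge L-3=2d+1$ with probability at least $1-p_0$, so the hypothesis of Lemma \ref{lem-nn}(ii) holds.
\end{itemize}

We choose the parameters recursively, starting from $a_1=\min\{\eps_0/4,1/(2\beta_1)\}$. Given $a_j$, put
\[
O_j=[2a_j,4a_j],\qquad U_j=[N_j^{-1/3},2N_j^{-1/3}].
\]
By Lemmas \ref{lem-melted} and \ref{lem-frozen}, we can take $N_j$ so large that $U_j<O_j$ and that, for $\beta\ge1$ and $\eps\le1$, decoration $j$ is
\begin{enumerate}[(a)]
\item quiet if $\max\{\eps,1/\beta\}\ge2a_j$;
\item loud if $\eps\in U_j$ and $\beta\ge(2/a_j)\log N_j$.
\end{enumerate}
Then take $a_{j+1}$ so small that $4a_{j+1}<N_j^{-1/3}$ and, by \eqref{eq-u-trivial}, decoration $j$ is
\begin{enumerate}[(a)]\setcounter{enumi}{2}
\item quiet if $\eps\le4a_{j+1}$.
\end{enumerate}
Finally, let $\beta_0$ exceed $\beta_1$ and all the numbers $(2/a_j)\log N_j$.

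Let $\beta\in[\beta_0,\infty)$ and $\eps\in U_j\cup O_j$. The decorations $i<j$ are quiet by (c), and the decorations $i>j$ are quiet by (a). Decoration $j$ is quiet if $\eps\in O_j$ and loud if $\eps\in U_j$. So Lemma \ref{lem-nn}(i) applies on $O_j$ and Lemma \ref{lem-nn}(ii) applies on $U_j$. Both bounds are uniform in $\beta$, so they hold for $\beta=\infty$ as well.

A decoration feels the boundary condition only through its hub, so the boundary influence at any of its sites is at most that at the hub. Letting $n\to\infty$ proves part (i) of the theorem.

At $\beta=\beta_1$ we have $1/\beta\ge2a_j$ for every $j$. By (a), all decorations are then quiet for every $\eps\le\eps_0$, and Lemma \ref{lem-nn}(i) gives $m(\beta_1,\eps)>0$. This proves part (ii).\qed

\end{document}
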